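\documentclass[prd,11pt]{revtex4-1}
\usepackage{amsthm,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Photon surfaces without hidden symmetry and their rigidity in vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static photon surfaces with compact cross sections in asymptotically flat spacetimes of any dimension $D\ge4$.
Using a pseudopotential that does not rely on separation of variables, we construct explicit electrovacuum solutions with such a surface.
For $D=4$ they describe regular systems of extremal black holes.
We prove that these spacetimes have no Killing or conformal Killing tensor of any rank, even locally, other than those built from the time translation and the metric.
A photon surface therefore requires neither spatial nor hidden symmetry.
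We then show that no such example exists in vacuum: an asymptotically flat static vacuum region bounded by static photon surfaces, and possibly also by nondegenerate horizons, is the exterior of the Schwarzschild photon sphere.
The lapse is not assumed to be constant on the surfaces.
This proves a conjecture of Yoshino and extends it to all dimensions and to disconnected boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}
Claudel {\it et al.}~\cite{claudel} introduced photon surfaces to describe, without reference to symmetry, the way in which the hypersurface $r=3m$ of the Schwarzschild spacetime confines light.
A timelike photon surface is the same thing as a totally umbilic hypersurface~\cite{claudel,perlick}.
This condition is overdetermined, so one may ask what structure a spacetime needs in order to satisfy it.
A plane of reflection symmetry satisfies it trivially.
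Our interest is in static photon surfaces with compact cross sections, which are the analogs of the photon sphere.
\par
Some nonspherical examples are known.
Gibbons and Warnick~\cite{gibbons} found them in the C-metric and its relatives, which are axisymmetric, have conical singularities, and are not asymptotically flat in the usual sense.
Koga, Igata, and Nakashi~\cite{koga} showed that the extrema of a one-dimensional pseudopotential give photon surfaces in a static warped product with an arbitrary fiber.
Their electrovacuum examples have fibers of nonconstant curvature only for $D\ge6$, and are then not asymptotically flat.
In both families the null geodesic equation separates.
Reference~\cite{koga} accordingly attributed the photon surfaces to a Killing tensor, and suggested that a conformal Killing tensor is crucial in general.
Kobialko {\it et al.}~\cite{kobialko} have developed this connection for foliated spacetimes.
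\par
For asymptotically flat spacetimes there are uniqueness theorems instead.
They start with the work of Cederbaum~\cite{cederbaum} and now cover several boundary components, higher dimensions~\cite{cg-vacuum,cg-equipotential,raulot,harvie,ccls,medvedev}, and electric fields~\cite{yazadjiev,cg-electro,cjv,bcc}.
These theorems concern {\it equipotential} surfaces, on whose cross sections the lapse is constant.
Yoshino~\cite{yoshino} removed this assumption for perturbations of the Schwarzschild spacetime.
He conjectured that an asymptotically flat static vacuum spacetime with a static photon surface as its inner boundary is always Schwarzschild.
The conjecture was still described as open in April 2026~\cite{kanai}.
Reference~\cite{medvedev} also reports a related theorem of Raulot for spin manifolds with connected boundary; neither restriction is needed below.
\par
In this paper, we address both the role of Killing tensors and Yoshino's conjecture, in every dimension $D\ge4$.
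First, we construct asymptotically flat electrovacuum spacetimes with a compact static photon surface that is not equipotential.
Second, we prove that they have no spatial symmetry and no nontrivial conformal Killing tensor of any rank (Theorem~\ref{thm:existence}).
Thus the existence result of Ref.~\cite{koga} survives without its Killing tensor, with asymptotic flatness, and in four dimensions.
Finally, we prove Yoshino's conjecture (Theorem~\ref{thm:rigidity}), which shows that the examples cannot be replaced by vacuum ones.
\par
We consider static spacetimes $\mathbb R\times M$ with the metric
\begin{equation}
\label{eq:static}
\mathbf g=-N^2dt^2+g,
\end{equation}
where $(M,g)$ is a Riemannian manifold of dimension $n=D-1\ge3$ and the lapse $N$ is a function on $M$.
Our examples come from applying the classical method of images to the Majumdar--Papapetrou solution.
Our uniqueness proof builds on the doubling of Bunting and Masood-ul-Alam~\cite{bunting}, on the idea of Cederbaum and Galloway~\cite{cg-vacuum} of attaching a neck to a photon sphere, and on the comparison of mass and capacity due to Bray and applied to static metrics by Miao~\cite{bray}.
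The neck of Ref.~\cite{cg-vacuum} is a piece of a Schwarzschild space and needs a constant lapse.
The new step is to use a product neck and an integral estimate on it, valid for any lapse.
\par
The plan is the following.
Section~\ref{sec:review} collects the known results that we use.
In Sec.~\ref{sec:r-psf}, we extend the pseudopotential to nonseparable metrics.
In Sec.~\ref{sec:electrovacuum}, we construct the examples, and in Sec.~\ref{sec:killing}, we determine their conformal Killing tensors.
Section~\ref{sec:vacuum} treats the vacuum case, and Sec.~\ref{sec:conclusion} concludes.
Units are geometrized, $\omega$ is the area of the unit $(n-1)$-sphere, and $c_n:=(n-2)/[4(n-1)]$.

\section{Photon surface, Killing tensor, and mass}
\label{sec:review}
We begin with definitions and cited results.

\subsection{Photon surface}
\begin{definition}[Static photon surface]
A timelike hypersurface $S$ is a photon surface if null geodesics tangent to $S$ at one point stay in $S$ near that point.
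In the spacetime~\eqref{eq:static}, it is called static if $S=\mathbb R\times\Sigma$ with $\Sigma\subset M$, and compact if $\Sigma$ is compact.
\end{definition}
\begin{theorem}[Claudel--Virbhadra--Ellis~\cite{claudel}, Perlick~\cite{perlick}]
\label{thm:umbilic}
A timelike hypersurface is a photon surface if and only if its second fundamental form $\chi$ equals its induced metric multiplied by a function $\lambda$.
\end{theorem}

\subsection{Conformal Killing tensor}
We identify a symmetric tensor of rank $k$ with the polynomial $K(p)=K^{a_1\cdots a_k}p_{a_1}\cdots p_{a_k}$.
It is a Killing tensor if $K(p)$ is conserved along all geodesics.
It is a conformal Killing tensor if the derivative of $K(p)$ along geodesics is divisible by the squared norm of $p$.
In that case $K(p)$ is conserved along null geodesics, and the trace-free part of $K$ is also a conformal Killing tensor.
\begin{theorem}[Refs.~\cite{prolongation,eastwood}]
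\label{thm:ckt}
On a connected pseudo-Riemannian manifold of dimension at least three, the following hold.
\begin{enumerate}
\item[(i)] Trace-free conformal Killing tensors of rank $k$ correspond bijectively to the parallel sections of a linear connection on a vector bundle of finite rank, constructed naturally from the metric. In particular, they form a finite-dimensional space.
\item[(ii)] If the manifold is an open subset of Euclidean space, their Cartesian components are polynomials.
\end{enumerate}
\end{theorem}

\subsection{Mass}
An end of $(M,g)$ is asymptotically flat if it is diffeomorphic to the exterior of a ball in $\mathbb R^n$, with $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ for some $\tau>(n-2)/2$ and with integrable scalar curvature.
The subscript means that two derivatives decay correspondingly.
We need only the inequality part of the positive mass theorem.
\begin{theorem}[Positive mass theorem~\cite{pmt,pmt-all} with corners~\cite{miao}]
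\label{thm:pmt}
Let $(\hat M,G)$ be a connected manifold without boundary, of dimension $n\ge3$, that is the union of a compact set and finitely many asymptotically flat ends.
Suppose that $G$ is continuous, is smooth up to a compact two-sided hypersurface from either side, and is scalar flat off this hypersurface.
If the mean curvatures computed from the two sides with the same normal direction agree, then every end has nonnegative ADM mass.
\end{theorem}
For $n\le7$ this rests on the classical theorem~\cite{pmt}, and for $n\ge8$ on Ref.~\cite{pmt-all}.
Reference~\cite{miao} is written for one end; Appendix~\ref{app:corners} explains why the number of ends is immaterial.

\section{$r$-photon surface without separability}
\label{sec:r-psf}
Consider the metric
\begin{equation}
\label{eq:ansatz}
\mathbf g=-f(r,\theta)dt^2+h(r,\theta)dr^2+\varrho(r,\theta)^2\gamma_{ij}(\theta)d\theta^id\theta^j
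\end{equation}
with positive $f$, $h$, and $\varrho$.
The ansatz of Ref.~\cite{koga} is the case $f=f(r)$, $h=h(r)$, $\varrho=r$.
Following that paper, we call a photon surface of constant $r$ an $r$-photon surface.
A hypersurface of constant $r$ has the second fundamental form
\begin{equation}
\chi=\frac{1}{2\sqrt h}\left[-\partial_rf\,dt^2+\partial_r(\varrho^2)\gamma_{ij}d\theta^id\theta^j\right].
\end{equation}
This is proportional to the induced metric exactly when $\partial_r\ln f=\partial_r\ln\varrho^2$.
By Theorem~\ref{thm:umbilic}, we obtain the following.
\begin{proposition}
\label{prop:potential}
Define the pseudopotential $V(r,\theta):=f/\varrho^2$.
The hypersurface $r=r_{\mathrm p}$ of the metric~\eqref{eq:ansatz} is a photon surface if and only if $\partial_rV(r_{\mathrm p},\theta)=0$ for all $\theta$.
\end{proposition}
Note that $V$ may depend on $\theta$, even on the surface.
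The proposition imposes a boundary condition at one radius, and we now solve the field equations with it.

\section{$r$-photon surfaces in electrovacuum spacetimes}
\label{sec:electrovacuum}
\subsection{Majumdar--Papapetrou spacetime}
Put $q:=D-3$ and $\beta:=q/(q+1)$, so that $0<\beta<q$.
For any positive harmonic function $U$ on an open set $\Omega\subset\mathbb R^n$, the fields
\begin{equation}
\label{eq:mp}
\mathbf g=-U^{-2}dt^2+U^{2/q}\,dx\cdot dx,\qquad
\mathbf F=\sqrt{\frac{q+1}{2q}}\;dt\wedge d(U^{-1})
\end{equation}
solve the Einstein--Maxwell equations of the Lagrangian $R-\mathbf F_{ab}\mathbf F^{ab}$~\cite{mp,myers}.
In polar coordinates with $r=|x|$, the metric has the form~\eqref{eq:ansatz}, and $V=r^{-2}U^{-2/\beta}$.
We choose the unit of length so that $r_{\mathrm p}=1$.
The condition of Proposition~\ref{prop:potential} is then linear in $U$:
\begin{equation}
\label{eq:robin}
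(r\partial_r+\beta)U=0\quad\text{at }r=1.
\end{equation}

\subsection{Solution by images}
The function $1+r^{-q}/q$ satisfies Eq.~\eqref{eq:robin}.
It gives the extremal Reissner--Nordstr\"om spacetime.
To add a source at a point $a$ with $|a|>1$, let $a^*:=a/|a|^2$ and
\begin{gather}
\phi_a(x):=|x-a|^{-q},\qquad \psi_a(x):=|a|^{-q}|x-a^*|^{-q},\\
\label{eq:green}
\Gamma_a(x):=\phi_a(x)+\psi_a(x)-(q-2\beta)\int_1^\infty s^{\beta-1}\psi_a(sx)\,ds.
\end{gather}
The integral converges because $\beta<q$.
The function $\Gamma_a$ is harmonic away from $a$ and from the segment joining $0$ to $a^*$, and it is $O(r^{-q})$ at infinity.
From $|a|^2|x-a^*|^2=|a|^2r^2-2a\cdot x+1$, we find
\begin{equation}
\psi_a=\phi_a,\qquad r\partial_r(\phi_a+\psi_a)=-q\phi_a\qquad\text{at }r=1.
\end{equation}
Moreover,
\begin{equation}
(r\partial_r+\beta)\int_1^\infty s^{\beta-1}\psi_a(sx)\,ds=\int_1^\infty\frac{d}{ds}\left[s^\beta\psi_a(sx)\right]ds=-\psi_a(x).
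\end{equation}
Hence $(r\partial_r+\beta)\Gamma_a=(2\beta-q)\phi_a+(q-2\beta)\phi_a=0$ at $r=1$.
\par
To check the sign of $\Gamma_a$ in $r\ge1$, put $Z:=r^\beta\Gamma_a$.
It obeys
\begin{equation}
\Delta Z-\frac{2\beta}{r}\partial_rZ-\frac{\beta(q-\beta)}{r^2}Z=0,\qquad \partial_rZ|_{r=1}=0,
\end{equation}
and tends to $0$ at infinity and to $+\infty$ at $a$.
The maximum principle and the Hopf lemma exclude a negative minimum.
Thus $\Gamma_a\ge0$ in $r\ge1$.
\par
Now take distinct points $a_1,\dots,a_J$ with $|a_j|>1$ and $J\ge1$, take masses $m_j>0$, and set
\begin{equation}
\label{eq:U}
U=1+\frac{1}{qr^q}+\sum_{j=1}^Jm_j\Gamma_{a_j}.
\end{equation}
This function satisfies Eq.~\eqref{eq:robin}.
It is harmonic and positive on $\Omega:=\{r>r_0\}\setminus\{a_1,\dots,a_J\}$ for some $r_0<1$.
If $U$ were constant on $r=1$, its Cauchy data there would be spherically symmetric by Eq.~\eqref{eq:robin}.
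Then $U$ would be radial, which the poles at $a_j$ forbid.
We have shown the following.
\begin{proposition}
\label{prop:examples}
For every $D\ge4$, Eqs.~\eqref{eq:mp} and~\eqref{eq:U} define an asymptotically flat electrovacuum spacetime in which $r=1$ is a compact static photon surface.
The lapse is not constant on this surface.
\end{proposition}
For fixed $a_j$ and small $m_j$, the surface is strictly unstable in the sense of Ref.~\cite{stability}.
Indeed, this property is a strict sign condition on a curvature component over a compact set of null directions.
It holds for the extremal Reissner--Nordstr\"om photon sphere~\cite{koga}, and so persists by continuity.

\subsection{$D=4$}
For $D=4$ we have $q=2\beta=1$, and the integral in Eq.~\eqref{eq:green} drops out:
\begin{equation}
\label{eq:U4}
U=1+\frac1r+\sum_{j=1}^Jm_j\left(\frac{1}{|x-a_j|}+\frac{1}{|a_j|\,|x-a_j^*|}\right).
\end{equation}
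This describes $2J+1$ extremal black holes with regular horizons and no singularity outside them~\cite{hartle}.
The photon surface encloses $J+1$ of them.
Since $U(x/r^2)=rU(x)$, the inversion $x\mapsto x/r^2$ is a discrete conformal isometry.
Without the sum, it is the inversion of Couch and Torrence~\cite{couch}, which is known to fix the photon sphere~\cite{bianchi}.
Inversion-symmetric sums of poles also appear in Misner's initial data~\cite{misner}.
For $D>4$ the construction uses no such isometry, and the continuation of the solution inside the photon surface contains singular line sources.

\section{Photon surface without a Killing tensor}
\label{sec:killing}
In this section, we assume that the affine span of $a_1,\dots,a_J$ has dimension at least $n-1$.
For $D=4$ this says that the points are not collinear.
We determine all conformal Killing tensors of the spacetime of Proposition~\ref{prop:examples}.

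\subsection{Light rays}
The metric~\eqref{eq:mp} is conformal to $-dt^2+W^2dx\cdot dx$, where $W:=U^{1/\beta}$.
We normalize null momenta by $p_t=-1$ and write $p$ for the spatial part.
With $\sigma$ the Euclidean arc length, light rays obey
\begin{equation}
\label{eq:rays}
|p|=W,\qquad\frac{dx}{d\sigma}=\frac pW,\qquad\frac{dp}{d\sigma}=\nabla W,\qquad\frac{dt}{d\sigma}=W.
\end{equation}
A conformal Killing tensor gives a function $\Phi(t,x,p)$ on $|p|=W$ that is polynomial in $p$ and satisfies
\begin{equation}
(\partial_t+X)\Phi=0,\qquad X:=W^{-2}p\cdot\partial_x+W^{-1}\nabla W\cdot\partial_p.
\end{equation}
We show that $\Phi$ is constant, allowing complex coefficients.

\subsection{Time-independent integrals}
\label{sec:static-integrals}
Suppose that $\Phi(x,p)$ is polynomial in $p$, of any degree, and that $X\Phi=0$.
Since $X$ changes sign under $p\to-p$, the even and odd parts of $\Phi$ are separately conserved.
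Multiplying terms by powers of $|p|^2/W^2$, we can represent each part by a homogeneous polynomial $F(x,p)$ of some degree $l$.
By homogeneity,
\begin{equation}
\label{eq:F}
p\cdot\partial_xF+|p|^2W^{-1}\nabla W\cdot\partial_pF=0\quad\text{for all }p.
\end{equation}
If $l=0$, then $F$ is constant.
Let $l\ge1$ and write $F=T+|p|^2F'$ with $T$ trace-free.
By Eq.~\eqref{eq:F}, $p\cdot\partial_xT$ is divisible by $|p|^2$.
Thus $T$ is a conformal Killing tensor of the Euclidean metric, and its components are polynomials in $x$ by Theorem~\ref{thm:ckt}(ii).
\par
In Appendix~\ref{app:growth}, we follow almost radial rays and prove that the components of $F$, and hence those of $T$, are
\begin{equation}
\label{eq:growth}
O(|x|^l)\ \text{as }|x|\to\infty,\qquad O(|x-a_j|^l)\ \text{as }x\to a_j.
\end{equation}
A polynomial with these bounds is homogeneous of degree $l$ in $x-a_j$.
Therefore $(x-a_j)\cdot\partial_xT=lT$ for every $j$, and subtraction gives
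\begin{equation}
(a_j-a_1)\cdot\partial_xT=0.
\end{equation}
By our assumption on the points, $T$ depends on at most one Cartesian coordinate $z$, which we choose to vanish at $a_1$.
Thus $T=z^lT_0(p)$, and $p\cdot\partial_xT=lz^{l-1}p_zT_0(p)$ is divisible by $|p|^2$.
The polynomial $|p|^2$ is irreducible over $\mathbb C$ for $n\ge3$, so it divides $T_0$.
Since $T_0$ is trace-free, $T=0$.
\par
It follows that $F=0$ if $l=1$.
If $l\ge2$, then $F$ agrees on $|p|=W$ with $W^2F'$, a conserved homogeneous polynomial of degree $l-2$.
By induction, $\Phi$ is constant.

\subsection{Time-dependent integrals}
Let $\mathcal K$ be the space of functions $\Phi$ coming from conformal Killing tensors of a fixed rank $k$.
It is finite-dimensional by Theorem~\ref{thm:ckt}(i), and $\partial_t$ acts on it.
\par
Let $e^{\mu t}\Phi_0(x,p)$ be an eigenvector, so that $X\Phi_0=-\mu\Phi_0$.
The product $\Phi_0(x,p)\Phi_0(x,-p)$ is annihilated by $X$, and is therefore constant by Sec.~\ref{sec:static-integrals}.
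Fix $x$.
A polynomial vanishing on the sphere $|p|=W(x)$ is a multiple of $|p|^2-W^2$.
Hence a polynomial represents a nonzero function on the sphere with the least possible degree exactly when its leading homogeneous part is not divisible by $|p|^2$.
Because $|p|^2$ is irreducible, these least degrees add under multiplication.
The product can thus be constant only if $\Phi_0$ is independent of $p$.
Then $X\Phi_0$ is odd in $p$ while $\mu\Phi_0$ is even, so $\mu=0$.
\par
Consequently $\partial_t$ is nilpotent on $\mathcal K$.
If it were nonzero, some $\Phi\in\mathcal K$ would satisfy $\partial_t\Phi\ne0$ and $\partial_t^2\Phi=0$.
By Sec.~\ref{sec:static-integrals}, we would have $\Phi=ct+\Phi_1(x,p)$ with a constant $c\ne0$.
A ray on the photon surface exists for all $t$, and its $(x,p)$ stays in a compact set, where $\Phi_1$ is bounded.
Such a $\Phi$ cannot be conserved.
Thus every element of $\mathcal K$ is independent of $t$, and hence constant.

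\subsection{Conformal Killing tensors}
Undoing the normalization of the momentum, we find that every conformal Killing tensor of rank $k$ equals a constant times $p_t^k$ on the null cone.
The same holds for one defined only on a connected open subset.
Indeed, the metric, and with it the connection of Theorem~\ref{thm:ckt}(i), is real analytic, and $\mathbb R\times\Omega$ is simply connected.
The holonomy group is then generated by the curvature and its derivatives at any one point~\cite{kn}, so local parallel sections extend globally.
\par
Therefore $K=c\,p_t^k+(\mathbf g^{ab}p_ap_b)K'$ for some $K'$ of rank $k-2$.
If $K$ is a Killing tensor, so is $K'$, and we can iterate.
We arrive at our first main result.
\begin{theorem}
\label{thm:existence}
Let $D\ge4$ and $m_j>0$, and let $a_1,\dots,a_J$ be distinct points with $|a_j|>1$ whose affine span has dimension at least $D-2$.
The asymptotically flat electrovacuum spacetime given by Eqs.~\eqref{eq:mp} and~\eqref{eq:U} has the compact static photon surface $r=1$.
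On any connected open subset of this spacetime,
\begin{itemize}
\item every conformal Killing vector is a constant multiple of $\partial_t$,
\item every conformal Killing tensor is a constant multiple of a power of $\partial_t$, up to a pure trace term, and
\item every Killing tensor is a polynomial in $\partial_t$ and the metric with constant coefficients.
\end{itemize}
\end{theorem}
A concrete example is Eq.~\eqref{eq:U4} with $a_1=(2,0,0)$, $a_2=(0,2,0)$, $a_3=(0,0,2)$, and arbitrary positive masses.

\section{Static photon surfaces in vacuum spacetimes}
\label{sec:vacuum}
We now show that the vacuum equations admit no such example.
No ansatz is made for the spatial metric.

\subsection{Definition}
\begin{definition}[Vacuum exterior of photon surfaces]
\label{def:exterior}
Let $(M,g)$ be a connected manifold with compact boundary that is the union of a compact set and one asymptotically flat end.
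Let $g$ and $N$ be smooth up to the boundary, with $N>0$ in the interior.
We call $(M,g,N)$ a vacuum exterior of photon surfaces if
\begin{itemize}
\item $N\Ric=\nabla^2N$ and $\Delta N=0$,
\item $N=1-m|x|^{2-n}+o_2(|x|^{2-n})$ for some $m\in\mathbb R$, and
\item each boundary component $\Sigma_i$ is either a horizon, meaning $N=0$ on it, or has $N>0$ and generates a photon surface $\mathbb R\times\Sigma_i$, with at least one component of the second kind.
\end{itemize}
\end{definition}
The metric $g$ is scalar flat.
Its ADM mass is $m$, as one sees by inserting $\Ric=\nabla^2N/N$ into the formula~\cite{miaotam}
\begin{equation}
m_{\mathrm{ADM}}=-\frac{1}{(n-1)(n-2)\omega}\lim_{\rho\to\infty}\int_{|x|=\rho}\left(\Ric-\tfrac12Rg\right)\left(x,\frac{x}{|x|}\right).
\end{equation}

\subsection{Condition on the boundary}
Let $\nu$ be the unit normal of $\Sigma_i$ pointing into $M$, let $\gamma$ be the induced metric, and let $A$ be the second fundamental form with respect to $\nu$.
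On a photon surface, Theorem~\ref{thm:umbilic} gives
\begin{equation}
\label{eq:bc}
A=\lambda_i\gamma,\qquad\partial_\nu N=\lambda_iN.
\end{equation}
Since the spacetime is Ricci flat, the contracted Codazzi equation gives $(n-1)d\lambda_i=0$.
Thus $\lambda_i$ is a constant, whose sign we do not assume.
By the Gauss equation, the metric $-N^2dt^2+\gamma$ has scalar curvature $n(n-1)\lambda_i^2$, that is,
\begin{equation}
\label{eq:gauss}
R_\gamma=n(n-1)\lambda_i^2+\frac{2\Delta_\gamma N}{N}.
\end{equation}
On a horizon, $\nabla^2N=0$, and $\partial_\nu N>0$ by the Hopf lemma.
Hence $A=0$, and we put $\lambda_i:=0$ there.
Every boundary component then has mean curvature $(n-1)\lambda_i$.
\par
The last term of Eq.~\eqref{eq:gauss} has no sign when $N$ is not constant.
It can nevertheless be controlled after integration.
For any function $u$ on $\Sigma_i$, integration by parts gives
\begin{equation}
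\int_{\Sigma_i}\left(|\nabla_\gamma u|^2+\frac{\Delta_\gamma N}{N}u^2\right)=\int_{\Sigma_i}N^2\left|\nabla_\gamma\frac uN\right|^2\ge0.
\end{equation}
Since $2c_n<1/2$, Eq.~\eqref{eq:gauss} yields the key estimate
\begin{equation}
\label{eq:key}
\int_{\Sigma_i}\left(|\nabla_\gamma u|^2+c_nR_\gamma u^2\right)\ge\int_{\Sigma_i}\left(\tfrac12|\nabla_\gamma u|^2+\kappa_i^2u^2\right),\qquad\kappa_i:=\frac{\sqrt{n(n-2)}}{2}\lambda_i.
\end{equation}

\subsection{Doubled manifold}
Take two copies $M_\pm$ of $(M,g)$.
If $\lambda_i>0$, we join the two copies of $\Sigma_i$ by the neck
\begin{equation}
\label{eq:neck}
C_i=[-\ell_i,\ell_i]\times\Sigma_i,\qquad G=ds^2+\gamma,\qquad\tanh(\kappa_i\ell_i)=\sqrt{\frac{n-2}{n}}.
\end{equation}
If $\lambda_i\le0$, we identify them directly.
This gives a manifold $\hat M$ with two ends and a continuous, piecewise smooth metric $G$.
\par
For a function $u$ on $\hat M$, let $u_\pm$ be its restrictions to $M_\pm$, regarded as functions on $M$.
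Define the energy
\begin{equation}
\label{eq:Q}
Q(u):=\int_{\hat M}\left(|\nabla u|^2+c_nR_Gu^2\right)-\frac{n-2}{2}\sum_i\lambda_i\int_{\Sigma_i}(u_+^2+u_-^2),
\end{equation}
where $R_G$ is computed on the smooth pieces.
The last term accounts for the jumps of the mean curvature.
\par
Let $\mathcal H$ be the space of functions in $L^{2n/(n-2)}$ with gradient in $L^2$, on $\hat M$ or on $M$ according to context.
By the Sobolev inequality, it is a Hilbert space with norm $\|\nabla u\|_{L^2}$, and compactly supported smooth functions are dense in it.
For $\epsilon\ge0$, let $\mathcal A_\epsilon$ be the set of functions on $\hat M$ that differ by an element of $\mathcal H$ from a smooth function equal to $1$ far out in $M_+$ and to $\epsilon$ far out in $M_-$.
We shall bound the minimum of $Q$ on $\mathcal A_0$ from both sides by the same number.

\subsection{Lower bound}
\label{sec:lower}
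Put $v:=(u_++u_-)/2$ and $w:=(u_+-u_-)/2$.
On each segment $[-\ell_i,\ell_i]\times\{\text{point}\}$ of a neck, $u$ has the end values $v\pm w$.
The integral of $(\partial_su)^2+\kappa_i^2u^2$ is smallest for the combination of $\cosh\kappa_is$ and $\sinh\kappa_is$ with these values.
Hence
\begin{align}
\int_{-\ell_i}^{\ell_i}\left[(\partial_su)^2+\kappa_i^2u^2\right]ds
&\ge2\kappa_i\tanh(\kappa_i\ell_i)\,v^2+2\kappa_i\coth(\kappa_i\ell_i)\,w^2\nonumber\\
&=(n-2)\lambda_iv^2+n\lambda_iw^2.
\label{eq:1d}
\end{align}
The boundary integrand in Eq.~\eqref{eq:Q} is $-(n-2)\lambda_i(v^2+w^2)$.
Adding Eq.~\eqref{eq:1d} to it leaves $2\lambda_iw^2$.
On a component without a neck, we have $w=0$ and $\lambda_i\le0$, so the boundary integrand is nonnegative.
With Eq.~\eqref{eq:key}, we obtain
\begin{gather}
\label{eq:lower1}
Q(u)\ge2\int_M|\nabla v|^2+2B(w)+\frac12\sum_{\lambda_i>0}\int_{C_i}|\nabla_\gamma u|^2,\\
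B(w):=\int_M|\nabla w|^2+\sum_i\lambda_i\int_{\Sigma_i}w^2.
\end{gather}
\par
First, let $u\in\mathcal H$.
Because $w=0$ wherever $\lambda_i\le0$, Eq.~\eqref{eq:lower1} gives $Q(u)\ge\int_{M_+\cup M_-}|\nabla u|^2$.
By the trace inequality on $M_\pm$, the boundary term of Eq.~\eqref{eq:Q} is then bounded in absolute value by a constant times $Q(u)$.
By Eq.~\eqref{eq:key}, the bulk term is at least $\frac12\|\nabla u\|_{L^2}^2$.
Thus, for some $c>0$,
\begin{equation}
\label{eq:coercive}
Q(u)\ge c\|\nabla u\|_{L^2}^2\quad\text{for all }u\in\mathcal H.
\end{equation}
\par
Next, let $u\in\mathcal A_0$.
Then $w=N/2+\zeta$, where $\zeta\in\mathcal H$ vanishes on the horizons.
Using $\Delta N=0$ and Eq.~\eqref{eq:bc}, we integrate by parts to find
\begin{equation}
\label{eq:B}
B(N)=(n-2)\omega m,\qquad B(N,\zeta)=0,\qquad B(\zeta)\ge\int_MN^2\left|\nabla\frac\zeta N\right|^2,
\end{equation}
where $B(\cdot,\cdot)$ is the associated bilinear form.
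The last relation is an equality if $\zeta$ has compact support away from the horizons, and follows in general by density and Fatou's lemma.
Therefore, for all $u\in\mathcal A_0$,
\begin{equation}
\label{eq:lower}
Q(u)\ge\frac{(n-2)\omega m}{2}+2\int_M\left(|\nabla v|^2+N^2\left|\nabla\frac\zeta N\right|^2\right)+\frac12\sum_{\lambda_i>0}\int_{C_i}|\nabla_\gamma u|^2.
\end{equation}

\subsection{Upper bound}
\label{sec:upper}
For later use, we allow the perturbed metric $G_\eta=G+\eta b$, where $b$ is a smooth symmetric tensor with compact support in the interior of $M_+$.
Let $Q_\eta$ be the energy~\eqref{eq:Q} of $G_\eta$.
For small $|\eta|$, it satisfies Eq.~\eqref{eq:coercive} with $c/2$ in place of $c$.
Hence $Q_\eta$ has a unique minimizer $u_\epsilon$ on $\mathcal A_\epsilon$, and $u_\epsilon$ is an affine function of $\epsilon$.
By elliptic regularity for transmission problems, the minimizer is continuous and is smooth on each piece up to the interfaces.
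It satisfies
\begin{equation}
\label{eq:EL}
\Delta u=c_nRu\ \text{on each piece},\qquad
\partial_{\nu_1}u+\partial_{\nu_2}u+2c_n(H_1+H_2)u=0\ \text{on each interface}.
\end{equation}
Here $\Delta$ and $R$ refer to $G_\eta$, the normals $\nu_1,\nu_2$ point into the two adjacent pieces, and $H_1,H_2$ are the corresponding mean curvatures.
\par
The function $|u_\epsilon|$ lies in $\mathcal A_\epsilon$ and has the same energy, so $u_\epsilon\ge0$.
At a zero on an interface, both normal derivatives would vanish by Eq.~\eqref{eq:EL}.
The Hopf lemma and the strong maximum principle therefore show that any zero would spread to all of $\hat M$.
Thus $u_\epsilon>0$.
\par
Consider the metric $u_\epsilon^{4/(n-2)}G_\eta$.
It is scalar flat on each piece by the first equation in~\eqref{eq:EL}.
The conformal change replaces $H$ by $u^{-2/(n-2)}[H+\partial_\nu u/(2c_nu)]$, so the second equation says that the mean curvatures match across the interfaces.
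For $\epsilon>0$, both ends are asymptotically flat after a rescaling of coordinates, and Theorem~\ref{thm:pmt} applies.
In the end of $M_+$, the harmonic function $u_\epsilon$ has the expansion
\begin{equation}
u_\epsilon=1+\alpha(\epsilon)|x|^{2-n}+o_2(|x|^{2-n}),
\end{equation}
and the mass of this end is $m+2\alpha(\epsilon)\ge0$.
Since $\alpha$ is affine, also $m+2\alpha(0)\ge0$.
Integration by parts with Eq.~\eqref{eq:EL} gives $Q_\eta(u_0)=-(n-2)\omega\,\alpha(0)$.
We conclude that
\begin{equation}
\label{eq:upper}
\min_{\mathcal A_0}Q_\eta\le\frac{(n-2)\omega m}{2}\quad\text{for all small }|\eta|.
\end{equation}

\subsection{Constancy of the lapse}
From now on, $u$ denotes the minimizer for $\eta=\epsilon=0$.
By Eqs.~\eqref{eq:lower} and~\eqref{eq:upper}, we have $Q(u)=(n-2)\omega m/2$, and all integrals in Eq.~\eqref{eq:lower} vanish.
The behavior at infinity then gives $v=1/2$ and $\zeta=0$, that is,
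\begin{equation}
u_\pm=\frac{1\pm N}{2}.
\end{equation}
Since $w=N/2$ vanishes on every component without a neck, all such components are horizons.
On the necks $\nabla_\gamma u=0$, so $N$ is constant on each remaining component.
Finally, $u_->0$ gives $N<1$, and $B(N)>0$ gives $m>0$.
\begin{proposition}
\label{prop:equipotential}
In a vacuum exterior of photon surfaces, $m>0$ and $N<1$.
Every photon surface in the boundary has $\lambda_i>0$ and constant lapse.
\end{proposition}
The problem is now reduced to the equipotential case~\cite{cg-vacuum,cg-equipotential}.
To avoid further asymptotic assumptions, we finish the argument directly.

\subsection{Uniqueness}
We vary the metric, as in the rigidity argument of Schoen and Yau~\cite{pmt}.
For $\xi\in\mathcal H$ we have $Q(u,\xi)=0$, and hence $|Q_\eta(u,\xi)|\le C|\eta|\,\|\nabla\xi\|_{L^2}$.
By coercivity, $Q_\eta(u+\xi)\ge Q_\eta(u)-C'\eta^2$.
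Equation~\eqref{eq:upper} then gives
\begin{equation}
Q_\eta(u)\le Q(u)+C'\eta^2
\end{equation}
for both signs of $\eta$, so $dQ_\eta(u)/d\eta=0$ at $\eta=0$.
The difference $Q_\eta(u)-Q(u)$ is $c_n$ times the total scalar curvature of $u^{4/(n-2)}G_\eta$ over the support of $b$.
Since $b$ is arbitrary, $(1+N)^{4/(n-2)}g$ is a critical point of the Einstein--Hilbert action, and so is Ricci flat.
The conformal transformation law gives
\begin{equation}
0=\Ric-\frac{2\nabla^2N}{1+N}+\frac{2}{n-2}\,\frac{n\,dN\otimes dN-|\nabla N|^2g}{(1+N)^2}.
\end{equation}
Inserting $\Ric=\nabla^2N/N$, we find
\begin{equation}
\label{eq:hessian}
\nabla^2N=\frac{2N}{(n-2)(1-N^2)}\left(|\nabla N|^2g-n\,dN\otimes dN\right).
\end{equation}
\par
Define a function $r$ on $M$ by $N^2=1-2m/r^{n-2}$, so that $r/|x|\to1$ at infinity.
Contracting Eq.~\eqref{eq:hessian} with $\nabla N$ shows that $r^{2(n-1)}|\nabla N|^2$ is constant.
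The asymptotics fix $|\nabla N|=(n-2)m/r^{n-1}$.
It follows that $|\nabla r|=N$ and, again by Eq.~\eqref{eq:hessian}, that the level sets are umbilic with principal curvature $N/r$.
\par
Each boundary component is a level set of $N$, and $\nabla N$ points into $M$ there.
Since $N$ has no critical point, every point of $M$ lies on a gradient line starting at the boundary.
The sets swept out from different components are open and disjoint.
As $M$ is connected, there is only one component, which is a photon surface at some $r=r_{\mathrm p}$, and
\begin{equation}
M=[r_{\mathrm p},\infty)\times\Sigma,\qquad g=N^{-2}dr^2+r^2\gamma_0
\end{equation}
with $\gamma_0$ independent of $r$.
If $\gamma_0$ has sectional curvature $K_0$ on a plane, then $g$ has sectional curvature $(K_0-N^2)/r^2$ on it.
Asymptotic flatness forces $K_0=1$.
Distant level sets are graphs over coordinate spheres, so $(\Sigma,\gamma_0)$ is the unit sphere.
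Proposition~\ref{prop:potential} with $V=N^2/r^2$ finally gives $r_{\mathrm p}^{n-2}=nm$.
This proves our second main result.
\begin{theorem}
\label{thm:rigidity}
Let $D\ge4$, and let $(M,g,N)$ be a vacuum exterior of photon surfaces in the sense of Definition~\ref{def:exterior}.
Then $m>0$, the boundary is connected, and the spacetime is isometric to the region $r^{D-3}\ge(D-1)m$ of the Schwarzschild--Tangherlini spacetime of mass $m$.
\end{theorem}
The case of $D=4$ and one boundary component is Yoshino's conjecture in the setting of Ref.~\cite{yoshino}.

\section{Conclusion}
\label{sec:conclusion}
We have asked how much symmetry a compact static photon surface forces on an asymptotically flat spacetime, and have found that the answer depends on the field equations.
\par
In Einstein--Maxwell theory it forces no continuous or hidden symmetry beyond staticity.
The pseudopotential condition is linear in the Majumdar--Papapetrou function, and can be met for any positions and masses of the black holes outside the surface.
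Theorem~\ref{thm:existence} shows that the Killing tensor of Ref.~\cite{koga} is one way to meet this condition, but that no conformal Killing tensor is necessary for it.
\par
In vacuum it forces spherical symmetry.
Theorem~\ref{thm:rigidity} makes no assumption on the values of the lapse along the photon surfaces, on the signs of their mean curvatures or of the mass, or on the topology.
In particular, a body enclosed by a static photon surface of any shape cannot be in static vacuum equilibrium with other such bodies or with nondegenerate black holes.
The two cases already differ in the Codazzi equation, which makes $\lambda$ constant in vacuum, whereas our examples have the nonconstant value $\lambda=\beta U^{-1/q}$.
\par
We close with two questions that our arguments leave open.
One is whether Theorem~\ref{thm:rigidity} extends to time-dependent photon surfaces that are not equipotential.
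The other is whether a distorted electrovacuum photon surface can enclose all the sources, since our examples have black holes outside it.

\appendix
\section{GROWTH OF A POLYNOMIAL INTEGRAL}
\label{app:growth}
Here we prove Eq.~\eqref{eq:growth} for a homogeneous polynomial $F$ of degree $l$ that is conserved along the rays~\eqref{eq:rays}.
Put $y=x-a_j$ near a center and $y=x$ near infinity, and let $\rho=|y|$.
\par
Near $a_j$, the function $U$ is $m_j\rho^{-q}$ plus a smooth function.
Hence $\rho W\to\infty$, and
\begin{equation}
|y\wedge\nabla W|=\beta^{-1}U^{1/q}|y\wedge\nabla U|=O(1).
\end{equation}
Near infinity, again $\rho W\to\infty$.
The monopole term of $U$ is radial, so $|y\wedge\nabla W|=O(\rho^{-q-1})$.
In either case we can choose a region $E\subset\Omega$, of the form $0<\rho\le\rho_0$ or $\rho\ge\rho_0$, on which
\begin{equation}
\label{eq:end}
\rho W\ge4,\qquad\int\max_{|y|=\rho}|y\wedge\nabla W|\,d\rho<\frac12.
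\end{equation}
\par
The angular momentum $L=y\wedge p$ of a ray obeys
\begin{equation}
\frac{dL}{d\sigma}=y\wedge\nabla W,\qquad\left(\frac{d\rho}{d\sigma}\right)^2=1-\frac{|L|^2}{\rho^2W^2}.
\end{equation}
Start a ray in $E$ with $|L|\le1$, moving toward the sphere $\rho=\rho_0$.
As long as $|L|\le2$, we have $|d\rho/d\sigma|\ge1/2$, so $L$ changes by less than $1$ according to Eq.~\eqref{eq:end}.
The ray therefore reaches $\rho=\rho_0$.
Since $F$ is conserved, $|F|\le C$ on all such rays, where $C$ is the maximum of $|F|$ on the compact set $\{\rho=\rho_0,\ |p|=W\}$.
\par
At $x\in E$, let $e$ be the radial unit vector pointing toward $\rho=\rho_0$.
For $\xi\perp e$ with $|\xi|\le1/(\rho W)$, the momentum $p=W(e+\xi)/|e+\xi|$ has $|L|\le1$.
By homogeneity,
\begin{equation}
|F(x,e+\xi)|\le2^lCW^{-l}\quad\text{for }|\xi|\le\frac{1}{\rho W}.
\end{equation}
The function $F(x,e+\xi)$ is a polynomial in $\xi$ of degree at most $l$.
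Rescaling $\xi$ to the unit ball and using the equivalence of norms on such polynomials, we bound its coefficients by $C'W^{-l}(\rho W)^l=C'\rho^l$, with $C'$ independent of $x$.
Up to fixed numerical factors, these coefficients are the components of $F$ in an orthonormal frame containing $e$.
This is Eq.~\eqref{eq:growth}.

\section{SMOOTHING OF CORNERS WITH SEVERAL ENDS}
\label{app:corners}
We recall the argument of Ref.~\cite{miao} in the setting of Theorem~\ref{thm:pmt}.
Proposition~3.1 of that paper is a construction in a collar of the hypersurface.
It gives regular metrics $G_\delta$ that equal $G$ outside a collar of width $O(\delta)$, converge uniformly to $G$, and have scalar curvature bounded below independently of $\delta$.
The negative part $R_\delta^-\ge0$ of the scalar curvature therefore tends to zero in every $L^p$ with $p<\infty$.
By the Sobolev inequality, for small $\delta$ the equation $\Delta_\delta\varphi+c_nR_\delta^-\varphi=0$ has a positive solution with $\varphi-1\in\mathcal H$, and $\|\nabla\varphi\|_{L^2}\to0$.
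The metric $\varphi^{4/(n-2)}G_\delta$ has nonnegative scalar curvature, so each of its ends has nonnegative mass~\cite{pmt,pmt-all}.
In each end, this mass differs from that of $G$ by a fixed multiple of the flux of the harmonic function $\varphi$ through a fixed large sphere.
The flux tends to zero by interior elliptic estimates, which proves the claim.

\end{document}
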